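\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ds}{\mathrm{s}}
\newcommand{\os}{\mathrm{o}}
\newcommand{\ns}{\mathrm{n}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\rk}[1]{\medskip\noindent\textbf{#1}\quad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{The Reshetikhin--Turaev invariants for $\frsl_N$\\ classify Seifert $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
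\maketitle

\begin{abstract}
We prove that two closed oriented Seifert manifolds with the same quantum $\frsl_N$--invariants, for all $N$ and all levels, are related by an orientation preserving homeomorphism. No finite set of simple Lie algebras has this property. The main tool is an asymptotic formula for the invariants and their Galois conjugates when rank and level tend to infinity together. We also disprove the conjecture of Guadagnini and Pilo that the absolute value of a non-zero quantum invariant depends only on the fundamental group.
\end{abstract}

\section{Introduction}

The quantum invariants predicted by Witten \cite{Wi} and constructed by Reshetikhin and Turaev \cite{RT} attach a complex number to a closed oriented $3$--manifold for each simple Lie algebra and each level. A basic question is how much of the manifold these numbers remember. Hansen and Takata \cite{HT}, building on \cite{Ha}, computed them for all Seifert manifolds and all simple Lie algebras. In Ohtsuki's problem list they asked how well the whole family separates $3$--manifolds \cite[Sect.~7.1]{Oh}.

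Most of the earlier results are negative. Kania-Bartoszy\'nska \cite{KB} and Lickorish \cite{Li} found distinct manifolds with equal $\frsl_2$--invariants, and the lens spaces $L(65,8)$ and $L(65,18)$ already form such a pair \cite{Je}. Liu \cite{Liu} showed that the $SU(2)$ and $SO(3)$ Turaev--Viro invariants separate some, but not all, of Hempel's pairs \cite{He} of Seifert manifolds whose groups have the same finite quotients. Bar-Natan and Lawrence \cite{BL} proved that the LMO invariant separates Seifert fibered integral homology spheres, but neither lens spaces nor general Seifert manifolds. Funar \cite{Fu} constructed torus bundles with Sol geometry which no modular category tells apart.

Our main result, Theorem~\ref{main}, settles the question for Seifert manifolds: \emph{the $\frsl_N$--invariants, taken over all $N$ and all levels, determine a Seifert manifold among Seifert manifolds up to orientation preserving homeomorphism.} There is no restriction on the base, the Euler number or the exceptional fibers. Unbounded rank is necessary (Proposition~\ref{sharp}), and Funar's examples show that the statement fails for graph manifolds. We do not claim that the invariants recognize a Seifert manifold among all $3$--manifolds. Along the way we find that $\frsl_5$ gives a counterexample to the conjecture of Guadagnini and Pilo \cite{GP}, \cite[Conjecture 7.5]{Oh} (Proposition~\ref{GP}).

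The invariant of a Seifert manifold is an oscillating sum over an alcove, so the difficulty is cancellation. We avoid it by letting the rank grow in proportion to the level. If the base orbifold is hyperbolic, only the corners of the alcove survive, and we obtain the asymptotics of Theorem~\ref{asymp}. This resembles the dominance of the trivial representation in the Witten zeta function at large rank \cite{GLM}. Here it rests on an inequality for the contribution of an exceptional fiber, Lemma~\ref{estimates}. We then use the Galois symmetry of modular data \cite{CG}, which rescales the Seifert invariants as in Hempel's construction (compare \cite{Liu}). As in Franz's classification of lens spaces, the last step is the non-vanishing of values of Dirichlet $L$--functions.

Sect.~\ref{sec2} recalls the formula of Hansen and Takata and states the theorem. Sect.~\ref{sec3} studies a single fiber, and Sect.~\ref{sec4} derives the large rank asymptotics. The theorem is proved for hyperbolic bases in Sect.~\ref{sec5}, for lens spaces in Sect.~\ref{sec6}, and for the remaining manifolds in Sect.~\ref{sec7}.

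\section{Seifert manifolds and their RT--invariants}\label{sec2}

We write $\ee(x)=e^{2\pi ix}$, and $\ds(\beta,\alpha)$ for the Dedekind sum \cite{RG}. The letter $\xi$ denotes an eighth root of unity, not always the same. The weight and root lattices of $\frsl_N$ are
\[
X=\Big\{\lambda\in\R^N : \sum\lambda_a=0,\ \lambda_a-\lambda_b\in\Z\Big\},\qquad Y=X\cap\Z^N .
\]
The Weyl group is $W=S_N$, and $\rho_a=(N+1)/2-a$, so $|\rho|^2=(N^3-N)/12$. The first fundamental weight $\omega$ generates $X/Y\cong\Z/N$ and satisfies $\la\omega,\lambda\ra=\lambda_1$. For a shifted level $\kappa>N$, the alcove
\[
I=\{\lambda\in X:\lambda_1>\dots>\lambda_N>\lambda_1-\kappa\}
\]
represents the regular orbits of the affine Weyl group $W\ltimes\kappa Y$. We denote the corresponding RT--invariant by $\tau_{N,\kappa}$, normalized to be $1$ on $S^1\times S^2$.

Let $M=\{\ep;g;(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)\}$ be given by non-normalized Seifert invariants \cite{JN}, with $\alpha_j\ge1$. Put $h=2g$ if the base is orientable ($\ep=\os$), and $h=g$ if it is not ($\ep=\ns$). Let
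\[
E=-\sum_j\frac{\beta_j}{\alpha_j},\qquad \chi_0=2-h-n,\qquad \chi=\chi_0+\sum_j\frac1{\alpha_j},\qquad A=\operatorname{lcm}(\alpha_j).
\]
Thus $\chi$ is the orbifold Euler characteristic of the base. The oriented manifold $M$ is determined by $\ep$, $h$, $E$ and the pairs $(\alpha_j,\beta_j\bmod\alpha_j)$ with $\alpha_j>1$. Put $\varsigma=\sign E$ if $\ep=\os$ and $\varsigma=0$ otherwise, and let
\[
r=3\varsigma-E-12\sum_j\ds(\beta_j,\alpha_j).
\]
For $\lambda,\mu\in X$ and $\beta\beta^*\equiv1\pmod\alpha$ define
\begin{align*}
S(\lambda)&=(N\kappa^{N-1})^{-1/2}\prod_{a<b}2\sin\frac{\pi(\lambda_a-\lambda_b)}\kappa,\\
\Gamma(\mu)&=\sum_{\nu\in Y/\alpha Y}\ee\Big(-\frac{\beta^*\kappa|\nu|^2/2+\la\mu,\nu\ra}{\alpha}\Big),\\
G_{\alpha,\beta}(\lambda)&=\big(N(\alpha\kappa)^{N-1}\big)^{-1/2}\sum_{w\in W}\det(w)\,\ee\Big(-\frac{\la\lambda,w\rho\ra}{\alpha\kappa}\Big)\Gamma(\lambda+\beta^*w\rho).
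\end{align*}
For regular $\lambda$ let
\[
f_M(\lambda)=S(\lambda)^{\chi_0}\,\ee\Big(\frac{E|\lambda|^2}{2\kappa}\Big)\prod_jG_{\alpha_j,\beta_j}(\lambda).
\]

\begin{thm}[{\cite[Theorems 4.3 and 5.1, Lemma 2.8]{HT}}]\label{HT}
The function $f_M$ is $\kappa Y$--periodic, $f_M(w\lambda)=\det(w)^hf_M(\lambda)$, and
\[
\tau_{N,\kappa}(M)=i^{\,nN(N-1)/2}\,\ee\Big(-\frac{(N^2-1)\varsigma}8+\frac{r|\rho|^2}{2\kappa}\Big)Z(M),\qquad Z(M)=\sum_{\lambda\in I}b_\lambda f_M(\lambda).
\]
Here $b_\lambda=1$ if $\ep=\os$. If $\ep=\ns$, then $b_\lambda$ is the $g$'th power of the Frobenius--Schur indicator of $\lambda$. For lens spaces with $p>0$,
\[
\tau_{N,\kappa}(L(p,q))=i^{\,N(N-1)/2}\,\ee\big(6\ds(q,p)|\rho|^2/\kappa\big)\,G_{p,-q^*}(\rho).
\]
\end{thm}

The indicator is $0$ unless $\lambda$ is self-dual, and then it is $(-1)^{\la\lambda-\rho,2\rho\ra}$. This sign is $+1$ whenever $N$ is odd or divisible by $4$.

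\begin{thm}\label{main}
Let $M$ and $M'$ be closed oriented Seifert manifolds. If $\tau_{N,\kappa}(M)=\tau_{N,\kappa}(M')$ for all $\kappa>N\ge2$, then there is an orientation preserving homeomorphism $M\to M'$.
\end{thm}

\rk{Symmetries}
For $J\in\Z$ the definitions give
\begin{equation}\label{shift}
\begin{aligned}
S(\lambda+\kappa J\omega)&=\ee\big(J(N-1)/2\big)S(\lambda),\\
G_{\alpha,\beta}(\lambda+\kappa J\omega)&=\ee\big(-J(N-1)/2\alpha\big)G_{\alpha,\beta}(\lambda)\quad\text{if }\alpha\mid J.
\end{aligned}
\end{equation}
Substituting $-w\rho$ for $w\rho$ and $-\nu$ for $\nu$ we also get
\begin{equation}\label{conj}
G_{\alpha,-\beta}(\lambda)=(-1)^{N(N-1)/2}\,\overline{G_{\alpha,\beta}(\lambda)}.
\end{equation}

All these numbers lie in $\Q(\ee(1/\mathfrak n))$ for any multiple $\mathfrak n$ of $8N\kappa A$. Let $uv\equiv1\pmod{\mathfrak n}$, and let $\sigma_u$ be the automorphism taking $\ee(1/\mathfrak n)$ to $\ee(u/\mathfrak n)$. Let $M^v$ be obtained from $M$ by replacing every $\beta_j$ by $v\beta_j$. Term by term, $\sigma_uS(\lambda)=\pm S(u\lambda)$ and $\sigma_uG_{\alpha,\beta}(\lambda)=\pm G_{\alpha,v\beta}(u\lambda)$, with signs independent of $\lambda$. Hence
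\begin{equation}\label{galois}
\sigma_uZ(M)=\pm\sum_{\lambda\in I}b_\lambda f_{M^v}(u\lambda).
\end{equation}
Multiplication by $u$ permutes the regular orbits of $W\ltimes\kappa Y$ and preserves self-duality. In particular $\sigma_uZ(M)=\pm Z(M^v)$ if $\ep=\os$.

\section{Formulas for the contribution of a fiber}\label{sec3}

Fix $(\alpha,\beta)$ and write $G=G_{\alpha,\beta}$. Let
\[
c=\gcd(\alpha,\kappa),\qquad\alpha=c\alpha',\qquad\kappa=c\kappa',\qquad\alpha'\bar\alpha+\kappa'\bar\kappa=1,
\]
with $\bar\alpha,\bar\kappa\in\Z$, so that
\begin{equation}\label{recip}
\frac{\bar\alpha}{\kappa}=\frac1{\alpha'\kappa}-\frac{\bar\kappa}{\alpha}.
\end{equation}
Put $\varphi_\alpha(k)=\log|2\sin(\pi\bar\alpha k/\kappa)|$ if $c\mid k$, and $\varphi_\alpha(k)=0$ otherwise. For regular $\lambda$ let
\[
V_\alpha(\lambda)=(N\kappa'^{\,N-1})^{-1/2}\exp\sum_{a<b}\varphi_\alpha(\lambda_a-\lambda_b).
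\]
Then $V_1=|S|$, and $V_\alpha$ is invariant under $W\ltimes\kappa X$. The \emph{classes} of $\lambda$ are the $c$ sets $\{a:\lambda_a-\lambda_N\equiv i\pmod c\}$. We call $\lambda$ \emph{balanced} if their sizes differ by at most one. We call $w\in W$ \emph{admissible} for $\lambda$ if $\lambda+\beta^*w\rho\in cX$. The admissible $w$ fall into at most $c$ \emph{families}, according to the residue of $(w\rho)_1$ modulo $c$.

\begin{lem}\label{bound}
We have $|G(\lambda)|\le\alpha V_\alpha(\lambda)$. If no $w$ is admissible, in particular if $\lambda$ is not balanced, then $G(\lambda)=0$. If there is exactly one family and $\gcd(\alpha',N)=1$, then $|G(\lambda)|=V_\alpha(\lambda)$.
\end{lem}

\begin{proof}
Translating $\nu$ by $\alpha'Y$ shows that $\Gamma(\mu)=0$ unless $\mu\in cX$. The radical of the quadratic form in $\Gamma$ is $(Y\cap\alpha'X)/\alpha Y$. Therefore
\begin{equation}\label{gamma}
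|\Gamma(\mu)|^2\le(\alpha c)^{N-1}\gcd(\alpha',N),
\end{equation}
with equality if the summand is $1$ on the radical. This holds for all $\mu\in cX$ if $\gcd(\alpha',N)=1$.

If $w$ is admissible, then $\lambda$ and $w\rho$ have the same classes up to order, so $\lambda$ is balanced. Each family is a coset of the group of permutations preserving the classes of $\lambda$. For $w,w_1$ in one family write $w\rho=w_1\rho+c\eta$. Then $\eta\in Y$ has sum zero on each class, and $c|\eta|^2/2=-\la w_1\rho,\eta\ra$. Substituting $\nu-\bar\kappa\eta$ for $\nu$ gives
\[
\Gamma(\lambda+\beta^*w\rho)=\ee(\bar\kappa\la\lambda,\eta\ra/\alpha)\,\Gamma(\lambda+\beta^*w_1\rho).
\]
By \eqref{recip}, the term of $w$ is $\det(ww_1)\,\ee(-\bar\alpha\la\lambda,\eta\ra/\kappa)$ times that of $w_1$. The sum over the family is thus a product of Vandermonde determinants, one for each class. Its contribution to $G(\lambda)$ has absolute value $|\Gamma(\lambda+\beta^*w_1\rho)|(\alpha c)^{-(N-1)/2}V_\alpha(\lambda)$. Now use \eqref{gamma}.
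\end{proof}

\rk{The corners of the alcove}
Let $B$ be the $c$--periodic function with $B(i)=(i+\frac12)/c-\frac12$ for $0\le i<c$. For $y\in\Z/c$ put
\begin{equation}\label{D}
D_{c,\beta}(y)=\sum_{i\in\Z/c}B(i)\,B\big(y-\beta(i+1)\big)=-\frac1c\sum_{z^c=1,\ z\ne1}\frac{z^y}{(z^{-1}-1)(z^\beta-1)}.
\end{equation}
The second expression follows from $B(-1-i)=-B(i)$ and $B(i)=c^{-1}\sum_{z\neq 1}z^i/(z^{-1}-1)$. It shows that $D_{c,\beta}$ has mean zero and that
\begin{equation}\label{Drec}
D_{c,\beta}(y+\beta)-D_{c,\beta}(y)=-B(y).
\end{equation}

\begin{lem}\label{corner}
There is an integer $L$, depending only on $\alpha$, with the following properties.

{\rm(a)} If $N\equiv\delta\pmod L$ with $\delta=\pm1$, then
\[
G(\rho)=\xi\, V_\alpha(\rho)\,\ee\Big(\frac{(N-\delta)\,\ds(\beta,c)}{\kappa\alpha'}\Big).
\]

{\rm(b)} If $N\equiv0\pmod L$, then $G(\rho+\kappa J\omega)=0$ unless $\alpha'\mid J$. For $\alpha'\mid J$,
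\[
G(\rho+\kappa J\omega)=\xi\sqrt{\alpha'}\,V_\alpha(\rho)\sum_{y\in\Z/c}\ee\Big(-\frac{J(y+\frac12)}\alpha-\frac{ND_{c,\beta}(y)}{\kappa\alpha'}\Big),
\]
with $\xi$ independent of $J$.
\end{lem}

\begin{proof}
We take $L$ divisible by a high power of $6\alpha$, and put $\delta=0$ in case (b). Equality holds in \eqref{gamma} for $\mu=0$. Being a homogeneous quadratic Gauss sum, $\Gamma(0)$ equals $\xi|\Gamma(0)|$.

Let $w$ be admissible for $\rho$, and write $\rho+\beta^*w\rho=c\mu$. In case (a) we have $\mu\in Y$, since $c\mu\in Y$ and $\gcd(c,N)=1$. In case (b) the entries of $\mu$ lie in $\frac1{2c}\Z$, so $\mu\in Y+\frac N{2c}\Z\omega$. In both cases we can complete the square and get $\Gamma(c\mu)=\ee(\beta\bar\kappa|\mu|^2/2\alpha')\Gamma(0)$. Since $L$ divides $12|\rho|^2$, the term of $w$ in the sum defining $G(\rho)$ is
\[
\det(w)\,\Gamma(0)\,\ee(x\la\rho,w\rho\ra),\qquad x=-\frac1{\alpha\kappa}+\frac{\beta\beta^*\bar\kappa}{c\alpha}.
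\]
Write $\rho=\rho^\circ+c\rho_c$, where $\rho^\circ$ is obtained by averaging over each class. On each class $\rho_c$ is the Weyl vector of that class, and
\[
\la\rho,w\rho\ra=\la\rho^\circ,w\rho^\circ\ra+c^2\la\rho_c,w\rho_c\ra .
\]
The first summand is constant on a family, and $c^2x\equiv-\bar\alpha/\kappa'\pmod1$. Let $w_1$ be the member of a family which preserves the order within each class. By the Weyl denominator formula the family contributes
\[
\xi\det(w_1)\sqrt{\gcd(\alpha',N)}\;V_\alpha(\rho)\,\ee(x\la\rho^\circ,w_1\rho^\circ\ra),
\]
with the same $\xi$ for all families.

In case (a) the only family is given by $w\rho\equiv-\beta\rho\pmod c$. For $0<i<c$ there are $(N-\delta)/c$ entries of $\rho$ congruent to $i$, with average $i-c/2$. The entries divisible by $c$ have average $0$. Thus $\la\rho^\circ,w_1\rho^\circ\ra=-(N-\delta)c\,\ds(\beta,c)$.

In case (b) there are $c$ families, given by $(w\rho)_1\equiv y+\frac12\pmod c$. There are $N/c$ entries of $\rho$ congruent to $i+\frac12$, with average $cB(i)$. At these positions $w\rho$ is congruent to $y-\beta(i+1)+\frac12$. Thus $\la\rho^\circ,w_1\rho^\circ\ra=NcD_{c,\beta}(y)$. Moreover $\det(w_1)=1$, because $N/c$ is even.

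In both cases the second summand of $x$ contributes an integer to $x\la\rho^\circ,w_1\rho^\circ\ra$. This proves (a), and (b) for $J=0$. For general $J$, translating $\nu$ by $N\omega$ multiplies $\Gamma(c\mu+\kappa J\omega)$ by $\ee(\kappa J/\alpha)$, so this sum vanishes unless $\alpha'\mid J$. If $\alpha'\mid J$ it equals $\Gamma(c\mu)$, and the term of $w$ is multiplied by $\ee(-J(w\rho)_1/\alpha)$.
\end{proof}

\rk{Estimates}
The affine Dynkin labels of $\lambda\in I$ are $a_i=\lambda_i-\lambda_{i+1}-1$ for $0<i<N$, and $a_0=\kappa-1-\lambda_1+\lambda_N$. They are non-negative and have sum $\kappa-N$. We measure the distance from $\lambda$ to $\rho$ by
\[
m(\lambda)=\sum_ia_i\min(i,N-i).
\]
There are partitions $\mu,\nu$ with $m(\lambda)$ boxes in total such that $\lambda_a-\rho_a-\mu_a+\nu_{N+1-a}$ is independent of $a$. Hence at most $e^{O(\sqrt m)}$ weights have $m(\lambda)=m$.

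\begin{lem}\label{estimates}
Let $N/\kappa$ lie in a compact subinterval of $(0,1)$, and let $\kappa$ be large. The following hold with constants depending only on $\alpha$ and the interval.

{\rm(a)} If $\lambda$ is balanced, then $V_\alpha(\lambda)\le CV_1(\lambda)^{1/\alpha}$.

{\rm(b)} $V_\alpha(\rho)\ge\kappa^{-C}V_1(\rho)^{1/\alpha}$.

{\rm(c)} If $1\le m=m(\lambda)\le(\log\kappa)^2$, then
\[
\log\frac{V_\alpha(\lambda)}{V_\alpha(\rho)}\le\frac m\alpha\log\kappa+Cm,\qquad\log\frac{V_1(\lambda)}{V_1(\rho)}\ge m\log\frac\kappa m-Cm .
\]
\end{lem}

\begin{proof}
(a) For a finite subset $P$ of the unit circle, let $\Delta(P)$ be the product of its mutual distances. The preimage of $P$ under the $k$'th power map has $\Delta=k^{k|P|/2}\Delta(P)^k$. Take $P=\{\ee((\lambda_a-\lambda_N)/\kappa)\}$, and let $\tilde P$ be its preimage under the $\alpha$'th power map. Split $\tilde P$ into the sets
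\[
P_i=\{x\in\tilde P:x^\kappa=\ee(i/\alpha)\},\qquad i\in\Z/\alpha .
\]
Up to rotation, $P_i$ is the preimage under the $c$'th power map of the points $\ee(\bar\alpha\lambda_a/\kappa)$ with $a$ in the class $i\bmod c$. So $\big||P_i|-N\big|\le c$, and
\[
\prod_i\Delta(P_i)=c^{\alpha N/2}\,\Pi^\alpha,\qquad\text{where }\Pi=\exp\sum_{a<b}\varphi_\alpha(\lambda_a-\lambda_b).
\]

Let $i\ne j$ and $|P_i|\ge|P_j|$. Consider the square matrix with rows indexed by $x\in P_i$, and with columns $1/(x-y)$ for $y\in P_j$ and $x^k$ for $0\le k<|P_i|-|P_j|$. Cauchy's formula evaluates its determinant. The norms of its columns are controlled by the identity $\sum_{x^\kappa=z}|x-y|^{-2}=\kappa^2|z-y^\kappa|^{-2}$, valid for $|y|=|z|=1$. Hadamard's inequality therefore gives
\[
\frac{\Delta(P_i)\Delta(P_j)}{\prod_{x\in P_i,\,y\in P_j}|x-y|}\le C\kappa^{(|P_i|+|P_j|)/2}\,|\ee(i/\alpha)-\ee(j/\alpha)|^{-N}.
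\]
Multiplying over all pairs $\{i,j\}$ we get
\[
\prod_i\Delta(P_i)^\alpha\le C\kappa^{(\alpha-1)\alpha N/2}\alpha^{-\alpha N/2}\Delta(\tilde P)=C\kappa^{(\alpha-1)\alpha N/2}\Delta(P)^\alpha .
\]
This says that $(\kappa'^{-N/2}\Pi)^\alpha\le C\kappa^{-N/2}\Delta(P)$, which is (a).

(b) For $0\le l\le\kappa$ put
\[
R_\alpha(l)=\sum_{0<k<l}(l-k)\varphi_\alpha(k)-\frac l2\log\kappa',\qquad R=R_\alpha-R_1/\alpha .
\]
It suffices to show that $R(N)=O(\log\kappa)$. We have $R(0)=R(\kappa)=0$, since the $k$'th roots of unity have $\Delta=k^{k/2}$. The second difference of $R$ at $k$ is $\varphi_\alpha(k)-\varphi_1(k)/\alpha$.

By \eqref{recip}, $\varphi_\alpha(k)$ is a function of $x=k/\kappa$ and of $k\bmod\alpha$, whose mean over the second variable is $\alpha^{-1}\log|2\sin\pi x|$. So the second difference equals $\sum z^kF_z(k/\kappa)$, summed over the $\alpha$'th roots of unity $z\ne1$. Each $F_z$ is a linear combination, with bounded coefficients, of the functions $\log|2\sin(\pi(x-i)/\alpha')|$ with $0\le i<\alpha'$. Hence
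\[
R(N)=-\sum_{z\ne1}\sum_{0<k<\kappa}z^kH_z(k),\qquad H_z(k)=\frac{\min(k,N)\,(\kappa-\max(k,N))}{\kappa}\,F_z(k/\kappa).
\]
Extend $H_z$ by zero. Its second differences are $O(\log\kappa)$ near $0$, $N$ and $\kappa$, and $O(1/\min(k,\kappa-k))$ elsewhere. Summing by parts twice proves (b).

(c) Let $c_\mu(z)$ be the sum of $z^{j-i}$ over the boxes $(i,j)$ of $\mu$. Up to a power of $z$,
\[
\sum_az^{\lambda_a}=\frac{z^N-1}{z-1}+z^{N-1}(z-1)c_\mu(z)+(z^{-1}-1)c_\nu(z^{-1}).
\]
Multiply this by its value at $z^{-1}$. We use that $(z-1)c_\mu$ has $O(\sqrt m)$ terms, all with coefficient $\pm1$, and the hook--content identity
\[
c_\mu(z)+c_\mu(z^{-1})-(z-1)(z^{-1}-1)c_\mu(z)c_\mu(z^{-1})=\sum_l(z^l+z^{-l}),
\]
where $l$ runs over the hook lengths of $\mu$. It follows that the multiset of positive differences $\lambda_a-\lambda_b$ arises from that of $\rho$ by deleting the hook lengths of $\mu$ and $\nu$, and adding or deleting $O(m)$ numbers of size $N+O(m)$.

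At the latter numbers $\varphi_\alpha$ is bounded, by \eqref{recip}. At a hook length $l$ it is bounded unless $\alpha\mid l$, in which case it is $-\log(\kappa/l)+O(1)$. There are $m$ hook lengths, all at most $m$, and at most $m/\alpha$ of them are divisible by $\alpha$. This proves (c).
\end{proof}

\section{The large rank asymptotics}\label{sec4}

In this section $\chi<0$. Fix an integer $d\ge1$. We let $\kappa=d\kappa_0$, where $\kappa_0$ tends to infinity through primes, and keep $t=N/\kappa$ in a compact subinterval of $(0,\frac1{10d})$. For large $\kappa$ we then have $N+1<\kappa_0$, and
\[
c_j=\gcd(\alpha_j,\kappa)=\gcd(\alpha_j,d),\qquad\alpha_j'=\alpha_j/c_j
\]
are constant. All estimates below are uniform in $N$, $u$ and $v$. Put
\[
U=V_1(\rho)^{\chi_0}\prod_jV_{\alpha_j}(\rho),\qquad
\gamma=\begin{cases}0&\ep=\ns,\\ 1/2&\ep=\os,\ E\ne0,\\ 1&\ep=\os,\ E=0.\end{cases}
\]
Let $Z^0$ be the part of the sum in \eqref{galois} in which $u\lambda$ is equivalent under $W\ltimes\kappa Y$ to one of the weights $\rho+\kappa J\omega$.

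\begin{prop}\label{dominance}
We have $\sigma_uZ(M)=\pm Z^0+o(N^\gamma U)$.
\end{prop}

\begin{proof}
Write $f=f_{M^v}$, and index the sum \eqref{galois} by the element of $I$ equivalent to $u\lambda$. The translations by $\kappa X$ induce an action of $\Z/N$ on $I$ which rotates the labels $a_i$. In each orbit choose $\lambda$ with $m(\lambda)$ minimal. Then $m(\lambda)=0$ exactly for the orbit giving $Z^0$. Put
\[
w(\lambda)=U^{-1}V_1(\lambda)^{\chi_0}\prod_jV_{\alpha_j}(\lambda).
\]

We claim that the orbit of $\lambda$ contributes $O(N^\gamma Uw(\lambda))$. Each term is $O(Uw(\lambda))$ by Lemma~\ref{bound}, which settles the case $\gamma=1$. If $\ep=\ns$, an orbit contains at most two self-dual weights. If $\ep=\os$ and $E\ne0$, the contribution is the size of the orbit times the mean of $f(\lambda+\kappa J\omega)$ over $J\in\Z$. By \eqref{shift},
\begin{equation}\label{gauss}
f(\lambda+\kappa J\omega)=f(\lambda)\,\ee\Big(vE\Big(\frac{\kappa(N-1)J^2}{2N}+J\lambda_1\Big)\Big)\qquad(J\in2A\Z).
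\end{equation}
So on each residue class of $J$ modulo $2A$ we have a quadratic Gauss sum. Its leading coefficient has denominator at least $N/C$, because $v\kappa_0(N-1)$ is prime to $N$. The mean is therefore $O(N^{-1/2}Uw(\lambda))$, and the claim follows.

It remains to show that $\sum w(\lambda)\to0$, the sum being over the chosen $\lambda\ne\rho$ which are balanced for every $c_j$. Let $k=\kappa-N$. The function $\psi=\log(S(\lambda)/S(\rho))$ extends to a concave function on the simplex of real labels $a_i\ge0$ with $\sum a_i=k$. It is invariant under rotation and vanishes at the vertices.

Let $l(i,j)$ be the cyclic distance between $i$ and $j$ in $\Z/N$. At the midpoint of the edge $ij$, with $l=l(i,j)$, we have
\[
\psi\ge l(N-l)\log\frac{\cos(\pi t/2)}{\sin\pi t}\ge\frac{lN}2,
\]
since $t<1/10$. The point $(a_i)$ is the average of these midpoints over all ordered pairs $(i,j)$, including $i=j$, with weights $a_ia_j/k^2$. By the choice of $\lambda$ we have $\sum_ja_jl(i,j)\ge m(\lambda)$ for every $i$. Hence
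\[
\psi(\lambda)\ge\frac N{2k^2}\sum_{i,j}a_ia_j\,l(i,j)\ge\frac{t\,m(\lambda)}2 .
\]
Lemma~\ref{estimates}(a) and (b) now give $w(\lambda)\le\kappa^Ce^{\chi t\,m(\lambda)/2}$. Since $\chi<0$, the weights with $m(\lambda)>(\log\kappa)^2$ contribute $o(1)$. For the others, Lemma~\ref{estimates}(c) gives $w(\lambda)\le\kappa^{\chi m(\lambda)/2}$ when $\kappa$ is large, so they too contribute $o(1)$.
\end{proof}

To evaluate $Z^0$ we need the following observation:
\begin{equation}\label{parity}
\text{if $\sum_j\beta_j/\alpha_j\in\Z$, then $An-\sum_jA/\alpha_j$ is even.}
\end{equation}
This is clear for odd $A$. For even $A$ it follows from $A/\alpha_j\equiv A\beta_j/\alpha_j\pmod2$.

Let $A'=\operatorname{lcm}(\alpha_j')=A/\gcd(A,d)$. For $y\in\prod_j\Z/c_j$ and $J\in A'\Z$ put
\[
H(y)=\sum_j\frac{D_{c_j,v\beta_j}(y_j)}{\alpha_j'},\qquad\psi_J(y)=\ee\Big(\frac{Jn}2-J\sum_j\frac{y_j+\frac12}{\alpha_j}\Big).
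\]
If $\gamma<1$, let $\mC$ be the set of all $y$. If $\gamma=1$, let $\mC=\{y:\psi_{A'}(y)=1\}$, which is non-empty by \eqref{parity}.

\begin{thm}\label{asymp}
Let $\Theta=\ee\big((ur+vE)|\rho|^2/2\kappa\big)N^\gamma U$. There are an integer $L$ and a constant $C_0>0$, depending only on $M$ and $d$, such that
\begin{align}
\sigma_u\tau_{N,\kappa}(M)&=\xi\,\Theta\,\Big(\ee\Big(t\sum_j\frac{\ds(v\beta_j,c_j)}{\alpha_j'}\Big)+o(1)\Big)&&\text{if }N\equiv\pm1\pmod L,\label{odd}\\
\sigma_u\tau_{N,\kappa}(M)&=\xi\,\Theta\,\Big(\frac{C_0}{|\mC|}\sum_{y\in\mC}\ee(-tH(y))+o(1)\Big)&&\text{if }N\equiv0\pmod L.\label{even}
\end{align}
\end{thm}

\begin{proof}
Take $L$ divisible by a high power of $6Ad$, and of the numerator of $E$ if $E\ne0$. Again write $f=f_{M^v}$.

Let $N\equiv\pm1$. If $\ep=\ns$, then $Z^0=\pm f(\rho)$. If $\ep=\os$, then $Z^0=\sum_{J\bmod N}f(\rho+2A\kappa J\omega)$, which is $\xi N^\gamma f(\rho)$ by \eqref{gauss}. Now Lemma~\ref{corner}(a) gives \eqref{odd}.

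Let $N\equiv0$ and $\ep=\ns$. The two terms of $Z^0$ are $\sign(S(v\lambda))^hf(\lambda)$ for $\lambda=\rho$ and $\lambda=\rho+\kappa\frac N2\omega$. They are equal by \eqref{shift} and \eqref{gauss}, and Lemma~\ref{corner}(b) gives \eqref{even}.

Let $N\equiv0$ and $\ep=\os$. By Lemma~\ref{corner}(b), $Z^0$ equals $\xi\,\ee(vE|\rho|^2/2\kappa)\,U\prod_j\sqrt{\alpha_j'}$ times
\[
\sum_y\ee(-tH(y))\sum_{J\in A'\Z/N\Z}\psi_J(y)\,\ee\Big(\frac{vE(N-1)}2\Big(\frac{\kappa J^2}N+J\Big)\Big).
\]
If $E=0$, the inner sum is $N/A'$ for $y\in\mC$ and $0$ otherwise.

If $E\ne0$, put $J=A'l$. The summand becomes $\ee(al^2+bl)$, where $b\in\frac1{2A}\Z$ depends on $y$, and $a$ has denominator $N'=2N/|EdA'^2|$. There is a multiple $l_0$ of $N'/4A$ with $2al_0\equiv b\pmod1$, and then $al_0^2\in\Z$. Translating $l$ by $l_0$ removes the linear term. So the inner sum is $\xi(N/A')\sqrt{2/N'}$, independently of $y$. In both cases \eqref{even} follows.
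\end{proof}

For $N\equiv0\pmod L$, the second difference of $\log V_\alpha(\rho)$ with respect to $N$ is $\varphi_\alpha(N)+o(1)$, and $\varphi_\alpha(N)=\log(2\sin(\pi t/\alpha'))$. If $d=1$ then $H=0$. We have thus shown

\begin{cor}\label{toda}
Let $\kappa\to\infty$ through primes, with $N\equiv0\pmod L$ and $N/\kappa\to t\in(0,\frac1{10})$. Then
\[
\frac{|\tau_{N+1,\kappa}(M)\,\tau_{N-1,\kappa}(M)|}{|\tau_{N,\kappa}(M)|^2}\longrightarrow C_0^{-2}\,(2\sin\pi t)^{2-h-n}\prod_j2\sin\frac{\pi t}{\alpha_j}.
\]
\end{cor}

\section{The case of a hyperbolic base}\label{sec5}

For $q\ge2$ and a unit $\beta$ modulo $q$ let
\[
K_q^\pm(\beta)=\sum_{k\in(\Z/q)^\times}\phi^\pm(k)\,\phi^\pm(\beta k),\qquad\phi^-(k)=\cot\frac{\pi k}q,\quad\phi^+(k)=\Big(2\sin\frac{\pi k}q\Big)^{-2}.
\]

\begin{lem}\label{franz}
Let $m$ be a function on $(\Z/q)^\times$ with $m(-\beta)=\pm m(\beta)$. If $\sum_\beta m(\beta)K_q^\pm(v\beta)=0$ for all units $v$, then $m=0$.
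\end{lem}

\begin{proof}
For a Dirichlet character $\eta$ modulo $q$ we have $\sum\eta(\beta)K_q^\pm(\beta)=|\sum\eta(k)\phi^\pm(k)|^2$. By the partial fraction expansions of $\cot$ and $\sin^{-2}$, the inner sum is a non-zero multiple of $L(1,\eta)$ for $\phi^-$ and odd $\eta$. It is a non-zero multiple of $L(2,\eta)$ for $\phi^+$ and even $\eta$. These values do not vanish.
\end{proof}

\begin{prop}\label{hyp}
Theorem~\ref{main} holds if $M$ has a Seifert fibration with $\chi<0$.
\end{prop}

\begin{proof}
We take $\mathfrak n$ and $L$ common to $M$ and $M'$, and recover the Seifert invariants one after another.

\emph{The base orbifold.} Take $d=1$ and $N\equiv1\pmod L$. We have $V_1(\rho)\le(2\sin\pi t)^{N(N-1)/2}$ and $2\sin\pi t<1$. So by \eqref{odd} and Lemma~\ref{estimates}(b), $|\tau_{N,\kappa}(M)|$ grows exponentially in $N^2$. If $M'$ had $\chi\ge0$, then Lemmas~\ref{bound} and \ref{estimates}(a), together with $|S|\le1$, would give $|\tau_{N,\kappa}(M')|\le C|I|\le C2^\kappa$. Hence $M'$ also has $\chi<0$.

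The limit in Corollary~\ref{toda} is a meromorphic function of $t$. Its order at an integer $k$ is $2-h-\#\{j:\alpha_j\nmid k\}$. So $M$ and $M'$ have the same $h$ and the same $\alpha_j>1$, and hence the same $U$. By \eqref{odd} they have the same $\gamma$, and so the same $\ep$.

\emph{The Euler number.} Keep $d=1$ and $N\equiv1\pmod L$. Let $r',E'$ belong to $M'$, and consider the integers $R_1=4(r-r')|\rho|^2$ and $R_2=4(E-E')|\rho|^2$. Taking eighth powers in \eqref{odd}, we see that $\ee((uR_1+vR_2)/\kappa)\to1$ uniformly in $u$. The mean over $u\bmod\kappa$ is a normalized Kloosterman sum, which is $O(\kappa^{-1/2})$ unless $\kappa$ divides both $R_1$ and $R_2$. Since $\kappa$ is prime to $|\rho|^2$, we get $r=r'$ and $E=E'$. Thus $M$ and $M'$ have the same $\Theta$ for every $d$.

\emph{The exceptional fibers, up to opposite pairs.} For $q\ge2$, let $m_q(\beta)$ be the number of fibers of type $(q,\beta\bmod q)$ in $M$ minus the number in $M'$. We must show that all $m_q$ vanish. As $t$ varies in an interval, \eqref{odd} determines
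\[
4\sum_j\frac{\ds(v\beta_j,c_j)}{\alpha_j'}=\sum_{1<q\mid d}\ \sum_{j:\,q\mid\alpha_j}\frac{K_q^-(v\beta_j)}{\alpha_j}
\]
for every $d$ and every unit $v$ modulo $A$. By M\"obius inversion it determines the inner sum for every $q$. Suppose some $m_q$ is not an even function, and take the largest such $q$. Since $K_q^-$ is odd, the fibers of larger order contribute equally for $M$ and $M'$. So $\sum m_q(\beta)K_q^-(v\beta)=0$ for all $v$, contradicting Lemma~\ref{franz} for the odd part of $m_q$. Hence every $m_q$ is even.

\emph{The opposite pairs.} By \eqref{even}, the real analytic function $|\sum_{y\in\mC}\ee(-tH(y))|^2$ is determined up to a constant factor. Its Taylor expansion at $t=0$ gives the variance of $H$ on $\mC$, which we now compute.

Write $H=\sum H_j(y_j)$, and let $\mathbb E$ be the mean over all $y$. By \eqref{D}, $\mathbb EH_j=0$ and
\[
\mathbb EH_j^2=\alpha_j^{-2}\sum_{1<q\mid c_j}K_q^+(v\beta_j).
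\]
This suffices if $\gamma<1$. If $\gamma=1$, the mean of a function $F$ over $\mC$ is $\sum_J\mathbb E(\psi_JF)$. Here $J$ runs over $A'\Z/A\Z$, that is, over the elements of $\Z/A$ of order dividing $d$. The function $\psi_J$ is a constant times a character, which is non-trivial exactly in the variables indexed by
\[
\Sigma(J)=\{j:\alpha_j\nmid J\}.
\]
This set depends only on the order of $J$. It never has exactly one element, because $E=0$. So $H$ has mean zero on $\mC$, and a non-zero $J$ contributes to the mean of $H^2$ only if $\Sigma(J)$ has two elements $i,j$. By \eqref{D}, the contribution $2\mathbb E(\psi_JH_iH_j)$ is independent of $d$. It depends only on $J$, the orders of the fibers, and the residues $v\beta_i\bmod\alpha_i$ and $v\beta_j\bmod\alpha_j$.

Let $X_q$ be the sum of these contributions over all $J$ of order $q$, with $X_q=0$ if $\gamma<1$. M\"obius inversion in $d$ shows that
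\begin{equation}\label{variance}
\sum_{j:\,q\mid\alpha_j}\frac{K_q^+(v\beta_j)}{\alpha_j^2}+X_q
\end{equation}
is the same for $M$ and $M'$, for all $q$ and $v$.

Suppose some $m_q$ is non-zero, and take the largest such $q$. Since $m_q$ is even and has sum zero, $q\ge5$ and both manifolds have at least two fibers of order $q$. If $X_q$ is the same for $M$ and $M'$, then \eqref{variance} contradicts Lemma~\ref{franz}.

Otherwise $\gamma=1$ and $\Sigma(J)=\{i,j\}$ for $J=A/q$. Then $J\beta_i/\alpha_i+J\beta_j/\alpha_j\in\Z$. So $J$ has the same order modulo $\alpha_i$ and modulo $\alpha_j$, and this order is $q$. In particular $q$ divides $\alpha_i$ and $\alpha_j$. If both were larger than $q$, the maximality of $q$ would make the two values of $X_q$ equal. Hence one of them is $q$, and then $\Sigma(J)$ consists of the fibers of order $q$.

We are left with the following situation. The fibers of order $q$ are $(q,\pm\beta)$ in $M$ and $(q,\pm\beta')$ in $M'$, with $\beta'\not\equiv\pm\beta\pmod q$. The orders of the other fibers have least common multiple $A/q$, which is prime to $q$.

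\emph{A single opposite pair.} Take $d=q$, $N\equiv2\pmod q$, $N\equiv1\pmod{A/q}$, and $v\beta\equiv1\pmod q$. Each weight $\rho+\kappa J\omega$ has two classes modulo $q$ which are larger than the others, and these are adjacent. For a fiber $(q,b)$, an admissible $w$ induces an affine map of $\Z/q$ of slope $-b$ which matches the two large classes with those of $\rho$. So there is exactly one family if $b\equiv\pm1$, and none otherwise. Thus $Z^0=0$ for $M'$.

For $M$, let $J$ run through the multiples of $A/q$ modulo $N$. By Lemma~\ref{bound}, each of the $N$ terms of $Z^0$ has absolute value $U$. The product of the two factors of order $q$ is independent of $J$, by \eqref{conj}. So is the product of the remaining factors, by \eqref{shift} and by \eqref{parity} applied to the other $n-2$ fibers. Thus $|Z^0|=NU$ for $M$. This contradicts Proposition~\ref{dominance}, so all $m_q$ vanish.
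\end{proof}

Opposite pairs also show that the rank cannot be bounded.

\begin{prop}\label{sharp}
For any finite set of simple Lie algebras there are arbitrarily many pairwise non-homeomorphic Seifert manifolds with the same invariants for these algebras at all levels.
\end{prop}

\begin{proof}
The formula of \cite[Theorem 4.3]{HT} has the shape of Theorem~\ref{HT} for every simple Lie algebra, with $Y$ the coroot lattice. Let $p$ be a prime so large that, for the given algebras, the inner product on $X$ is defined and non-degenerate modulo $p$, and $|\rho|^2$ is a unit modulo $p$. The manifolds
\[
\{\os;0;(p,1),(p,-1),(p,\beta),(p,-\beta)\},\qquad2\le\beta<p/2,
\]
are pairwise non-homeomorphic and have $E=r=0$.

If $p\mid\kappa$, then $G_{p,b}(\lambda)\ne0$ forces $b^2|\lambda|^2\equiv|\rho|^2\pmod p$. This cannot hold for both $b=1$ and $b=\beta$, so all the invariants vanish. If $p\nmid\kappa$, completing the square shows that $\Gamma(\lambda+\beta^*w\rho)$ depends on $w$ only through the factor $\ee(\bar\kappa\la\lambda,w\rho\ra/p)$, the numerator being read modulo $p$. So $|G_{p,\beta}(\lambda)|$ is independent of $\beta$. By \eqref{conj}, so is the invariant.
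\end{proof}

\section{The case of lens spaces}\label{sec6}

Up to normalization, the numbers $D_{p,\beta}(y)$ are the Heegaard Floer correction terms of a lens space. As a function on $\operatorname{Spin}^c$ structures they are known to determine it, see \cite{DW}. The quantum invariants give us only the multiset of values, so a further argument is needed.

\begin{lem}\label{multiset}
Let $\beta,\beta'$ be prime to $p$. Suppose that for every divisor $c$ of $p$ we have $\ds(\beta,c)=\ds(\beta',c)$, and that $D_{c,\beta}$ and $D_{c,\beta'}$ have the same multiset of values. Then $\beta'\equiv\beta^{\pm1}\pmod p$.
\end{lem}

\begin{proof}
We take $\beta$ and $\beta'$ odd. For odd $a,b$ prime to $p$ and $\theta\in\frac\pi p\Z/\pi\Z$, put $T_{a,b}(\theta)=1/(\sin a\theta\sin b\theta)$, with $T_{a,b}(0)=0$, and
\[
F_{a,b}(j)=-\frac1{4p}\sum_\theta e^{2ij\theta}\,T_{a,b}(\theta).
\]
By \eqref{D}, $D_{p,\beta}(y)=F_{1,\beta}(y-\frac{\beta-1}2)$. Also $F_{ua,ub}(uj)=F_{a,b}(j)$ for $u$ prime to $2p$. So the hypotheses are preserved if we invert $\beta'$, or change the signs of both $\beta$ and $\beta'$.

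Let $p$ be a minimal counterexample. The Dedekind sums separate the units modulo $4$ and modulo $8$, so $p\nmid8$. For each prime $\ell\mid p$ we have $\beta'\equiv\beta^{\pm1}\pmod{p/\ell}$, and two primes cannot have the same exponent $\pm1$. So, after inverting $\beta'$ if necessary, one of the following holds.
\begin{itemize}
\item[(A)] $p$ is a power of a prime $\ell$, and $\beta'\equiv\beta\pmod{p/\ell}$.
\item[(B)] $p=p_1p_2$, where $p_i$ is a power of a prime $\ell_i$ and $\ell_1$ is odd. We have $\beta'\equiv\beta^{-1}\pmod{p_1}$ and $\beta'\equiv\beta\pmod{p_2}$. Moreover $\beta^2\equiv1$ modulo $p_i/\ell_i$, but not modulo $p_i$.
\end{itemize}
In particular $16\mid p$ if $p$ is even.

In each case we will choose the representative $\beta'$ and an odd $u$ so that $\beta'u^2\equiv\beta\pmod{2p}$. Let us first see what this gives. By \eqref{Drec}, both $F_{1,\beta}$ and $F_{u,u\beta'}$ are congruent modulo $1$ to a constant plus
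\[
Q(j)=(p-\bar\beta)j^2/2p,\qquad\beta\bar\beta\equiv1\pmod{2p}.
\]
They have the same multiset of values and $\sum_j\ee(Q(j))\ne0$, so the two constants agree modulo $1$. Hence the two functions have the same sum over each level set of $Q\bmod1$.

Let $O$ be the group of units modulo $p$ which are $\pm1$ modulo each prime power dividing $p$. If $j$ is prime to every prime $\ell$ with $\ell^2\mid p$, its level set is $Oj$. So the Fourier transform of
\[
\Phi(\theta)=\sum_{\varepsilon\in O/\pm1}(T_{1,\beta}-T_{u,u\beta'})(\varepsilon\theta)
\]
vanishes at all such $j$. Writing $\nabla_\ell\Phi(\theta)=\Phi(\theta)-\Phi(\theta+\pi/\ell)$, we conclude that
\begin{equation}\label{nabla}
\Big(\prod_{\ell^2\mid p}\nabla_\ell\Big)\Phi=0 .
\end{equation}

\emph{Case} (A). Since $12p\,\ds(\beta,p)\equiv\beta+\beta^{-1}\pmod p$, we have $p\mid(\beta-\beta')(\beta\beta'-1)$. Hence $\ell^2\mid p$ and $\beta\equiv\pm1\pmod\ell$. We may assume that $\beta\equiv1$ modulo $\ell$, and modulo $4$ if $\ell=2$. We use
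\[
T_{a,b}(\theta)=\frac2{\cos(b-a)\theta-\cos(b+a)\theta}
\]
at the $\ell$ points $\theta\in\frac\pi p+\frac\pi\ell\Z$. There $y=\cos(\beta+1)\theta$ takes $\ell$ distinct values, while $x_1=\cos(\beta-1)\theta$ is constant.

If $\ell$ is odd we can take $u=1+2kp/\ell$ with $\ell\nmid k$, so that $u\beta'\equiv\beta-2kp/\ell\pmod{2p}$. Then
\[
\Phi=\frac2{x_1-y}-\frac2{x_2-y},\qquad x_2=\cos\frac{\pi(\beta-1-4kp/\ell)}p .
\]
By \eqref{nabla} this takes the same value at three or more points $y$, so $x_1=x_2$. This means $\beta\equiv u\pmod p$, whence $\beta'\equiv\beta^{-1}$, a contradiction.

If $\ell=2$ we can take $u=1+p/4$, so that $u\beta'\equiv\beta-p/4\pmod p$. Then
\[
\Phi=\frac2{x_1-y}\mp\frac2{x_2-y},\qquad x_2=\sin\frac{\pi(\beta-1)}p,
\]
with the same sign at both points, and the two values of $y$ are opposite. So \eqref{nabla} gives $x_2^2-y^2=\pm(x_1^2-y^2)$. The lower sign gives $2y^2=1$, which is impossible as $\beta+1\equiv2\pmod4$ and $16\mid p$. The upper sign gives $\beta\equiv1+p/4\pmod{p/2}$. Then $\beta^{-1}\equiv\beta+p/2\equiv\beta'$, again a contradiction.

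\emph{Case} (B). Take $\beta'\equiv\beta\pmod{2p_2}$, $u\equiv\beta\pmod{2p_1}$ and $u\equiv1\pmod{2p_2}$. Let $\theta=\phi+\psi$, where $x=e^{2i\phi}$ has order $p_1$ and $y=e^{2i\psi}$ has order $p_2$. Then
\[
\Phi=\sum_\pm\Big(\frac1{\sin(\phi\pm\psi)\sin(\beta\phi\pm\beta\psi)}-\frac1{\sin(\beta\phi\pm\psi)\sin(\phi\pm\beta\psi)}\Big).
\]
Let $a,a',b,b'$ be the squared sines of $\phi,\beta\phi,\psi,\beta\psi$. Adding the fractions gives
\[
\Phi=\frac{2(\sin\phi\sin\beta\phi\cos\psi\cos\beta\psi+\cos\phi\cos\beta\phi\sin\psi\sin\beta\psi)(a-a')(b'-b)}{(a-b)(a-b')(a'-b)(a'-b')}\in\Q(x,y).
\]
Here $a\ne a'$ and $b\ne b'$. Modulo any prime above $\ell_1$ we have $x\equiv1$, and so
\[
\frac\Phi{a-a'}\equiv2\Psi(\psi),\qquad\Psi(\psi)=\frac{\sin(\beta+1)\psi\,\sin(\beta-1)\psi}{(\sin\psi\sin\beta\psi)^3}.
\]
The number $\Psi(\psi)$ is a unit at these primes.

We claim that if $\ell_2^2\mid p$, then $\nabla_{\ell_2}\Psi(\psi)$ is a unit at some prime above $\ell_1$. As $\ell_1$ is unramified in $\Q(y)$, it suffices to show that $\Psi(\psi)\bmod\ell_1$ is not invariant under $\operatorname{Gal}(\Q(y)/\Q(y^{\ell_2}))$. This group is generated by the translation of $\psi$ by $\pi/\ell_2$.

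For a suitable sign, $\delta=(\pm\beta-1)\psi$ is a non-trivial multiple of $2\pi/\ell_2$ if $\ell_2$ is odd, and an odd multiple of $\pi/4$ if $\ell_2=2$. Modulo $2\pi$ it is unchanged by the translation, and
\[
\Psi(\psi)=\pm\frac{\sin\delta\,\sin(2\psi+\delta)}{(\sin\psi\sin(\psi+\delta))^3}.
\]
If $\ell_2$ is odd, then up to a unit at $\ell_1$ the difference $\Psi(\psi)-\Psi(\psi-\delta)$ equals
\begin{multline*}
\sin(2\psi+\delta)\sin^3(\psi-\delta)-\sin(2\psi-\delta)\sin^3(\psi+\delta)\\
=\tfrac14\sin\psi\,\sin2\delta\,\big(y^2+y^{-2}+y+y^{-1}-2\cos2\delta-2\big).
\end{multline*}
In the decomposition $\Z[y]=\bigoplus_{i\bmod\ell_2}y^i\Z[y^{\ell_2}]$, the component $i=1$ of the last factor is $y$, or $y(1+y^{-3})$ if $\ell_2=3$. It is not divisible by $\ell_1$.

If $\ell_2=2$, put $\vartheta=2\psi+\delta$. Then $\Psi$ is a unit times $\sin\vartheta/(\cos\delta-\cos\vartheta)^3$, so $\nabla_2\Psi$ is a unit times $8+6\cos2\vartheta$. Since $e^{2i\vartheta}$ has order $p_2/2\ge8$, the trace of this number is a power of $2$. So it is not divisible by $\ell_1$. This proves the claim.

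Let $\Phi_1=\nabla_{\ell_2}\Phi$ if $\ell_2^2\mid p$, and $\Phi_1=\Phi$ otherwise. We have shown that at some prime above $\ell_1$, the number $\Phi_1(\theta)$ has the same valuation as
\[
a'-a=\sin(\beta+1)\phi\,\sin(\beta-1)\phi .
\]
In particular it is non-zero, which contradicts \eqref{nabla} if $\ell_1^2\nmid p$. If $\ell_1^2\mid p$, then \eqref{nabla} says that $\Phi_1(\theta)\in\Q(x^{\ell_1},y)$. The extension $\Q(x,y)/\Q(x^{\ell_1},y)$ is totally ramified of degree $\ell_1$ at our prime, so the valuation is divisible by $\ell_1$. But it equals $1+p_1/\ell_1$.
\end{proof}

\begin{prop}\label{lens}
If $L(p,q)$ and $L(p,q')$ have the same $\frsl_N$--invariants for all $N$ and $\kappa$, then $q'\equiv q^{\pm1}\pmod p$.
\end{prop}

\begin{proof}
Let $\beta=-q^*$ and $\beta'=-q'^*$. Fix $N\equiv1\pmod L$ and let $\kappa$ be a large prime. Theorem~\ref{HT} and Lemma~\ref{corner}(a) give $\ds(q,p)=\ds(q',p)$. Hence $G_{p,\beta}(\rho)=G_{p,\beta'}(\rho)$ for all $N$ and $\kappa$.

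Now let $c\mid p$, keep $N$ fixed, and let $\kappa/c$ run through the large primes. Lemma~\ref{corner}(a) gives $\ds(\beta,c)=\ds(\beta',c)$. Lemma~\ref{corner}(b) shows that the entire functions $\sum_y\ee(-xD_{c,\beta}(y))$ and $\sum_y\ee(-xD_{c,\beta'}(y))$ have equal eighth powers on a sequence $x\to0$. Both equal $c$ at $x=0$, so they coincide. Thus Lemma~\ref{multiset} applies.
\end{proof}

The dependence on $q$ can be seen in the absolute value. The next example disproves the conjecture of \cite{GP}, which was proved there for lens spaces and $\frsl_2$, and tested numerically for $\frsl_3$.

\begin{prop}\label{GP}
We have
\[
|\tau_{5,10}(L(5,1))|^2=\frac{11+2\sqrt5}{80},\qquad|\tau_{5,10}(L(5,2))|^2=\frac{9+4\sqrt5}{80}.
\]
\end{prop}

\begin{proof}
Here $\rho=(2,1,0,-1,-2)$. The admissible $w$ are the five affine permutations of $\Z/5$ of slope $q^*$. They have the same sign, and $\Gamma=5^4$ for each of them. So $|\tau|^2=\frac1{80}|\sum_w\ee(-\la\rho,w\rho\ra/50)|^2$. The inner products are $10,0,0,-5,-5$ for $q=1$, and $0,5,5,-5,-5$ for $q=2$.
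\end{proof}

\section{The remaining Seifert manifolds}\label{sec7}

We now finish the proof of Theorem~\ref{main}. By Proposition~\ref{hyp} we may assume that both manifolds have $\chi\ge0$. At $\kappa=N+1$ the invariants are the abelian invariants of \cite{MOO}, and $|\tau_{N,N+1}|^2=N^{b_1-1}$ for large primes $N$. So $M$ and $M'$ have the same first Betti number $b_1$.

We use two coincidences between fibrations \cite{JN}. A manifold fibered over $\RP^2$ with at most one exceptional fiber is $\RP^3\#\RP^3$ or fibers over $S^2$. The manifold fibered over $S^2(2,2,2,2)$ with $E=0$ is a circle bundle over the Klein bottle.

For $N=2$ we write $\lambda=m\rho$ with $0<m<\kappa$. Then $G_{\alpha,\beta}=O(\kappa^{-1/2})$. So $\tau_{2,\kappa}=O(\log\kappa)$ for every manifold fibered over $S^2$ with at most three exceptional fibers.

\rk{Positive Betti number}
For a circle bundle over the torus or the Klein bottle, Theorem~\ref{HT} gives
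\[
\tau_{2,\kappa}=\ee\Big(-\frac{3\varsigma}8+\frac r{4\kappa}\Big)\sum_{0<m<\kappa}\ee\Big(\frac{Em^2}{4\kappa}\Big).
\]
This is $\kappa-1$ if $E=0$. Otherwise it is asymptotic to $\sqrt{\kappa|E|/2}\;\ee((\sign E-3\varsigma)/8)$ as $\kappa\to\infty$ through multiples of $4E$. The base is determined by $b_1$, and these asymptotics determine $E$.

The other manifolds with $b_1>0$ are $S^1\times S^2$ and six flat manifolds, fibered over $S^2(3,3,3)$, $S^2(2,4,4)$ and $S^2(2,3,6)$. Their slower growth separates them from the circle bundles just treated. They have $E=0$, and their values of $r$ are $0,\pm2,\pm3,\pm4$, which are distinct.

The flat ones are torus bundles whose monodromy has order $2$ or $3$ in $\mathrm{PSL}(2,\Z)$. For them $|\tau_{2,\kappa}|$ is the absolute value of the trace of a matrix of size $\kappa-1$ whose square or cube is $1$. So $\tau_{2,\kappa}\ne0$ for all seven manifolds when $6\mid\kappa$. For $v\equiv1\pmod{12}$ we have $f_{M^v}=f_M$, so $Z(M)^2\in\Q(\ee(1/12))$ by \eqref{galois}. Equality of the invariants therefore gives $\ee(2(r-r')/\kappa)\in\Q(\ee(1/12))$ for all $\kappa\in6\Z$. Hence $r=r'$.

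\rk{The base $\RP^2(2,2)$}
From now on $b_1=0$. For $N=2$ we have $G_{2,\beta}(m\rho)=-2i\kappa^{-1/2}\sin(\pi m/2\kappa)$ if $j=\kappa-m$ is odd, and $G_{2,\beta}(m\rho)=0$ otherwise. Let $4\mid\kappa$. Over $\RP^2(2,2)$ the number $E$ is an integer, and
\[
\tau_{2,\kappa}=(-1)^E\,\ee\Big(-\frac E{4\kappa}\Big)\sqrt{\frac2\kappa}\sum_{0<j<\kappa,\ j\text{ odd}}\cot\frac{\pi j}{2\kappa}\;\ee\Big(\frac{Ej^2}{4\kappa}\Big).
\]
If $E=0$, this is asymptotic to $\pi^{-1}\sqrt{2\kappa}\log\kappa$.

If $E\ne0$, the partial sums of $\ee(Ej^2/4\kappa)$ are $O(\sqrt\kappa)$. By summation by parts we may replace the cotangent by $2\kappa/\pi j$, and the terms with $j>K\sqrt\kappa$ contribute $O(\kappa/K)$ to the sum. Comparing the other terms with an integral and letting $K\to\infty$ we get
\[
\tau_{2,\kappa}=(-1)^E\frac{\sqrt{2\kappa}}{2\pi}\Big(\log\frac\kappa{|E|}+\frac{\pi i}2\sign E+C_1+o(1)\Big),
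\]
with an absolute constant $C_1$. So $E$ is determined.

No other rational homology sphere with $\chi\ge0$ has this growth. Indeed, $\tau_{2,\kappa}(\RP^3\#\RP^3)=\sum_m(-1)^{m-1}S(m\rho)$ is $O(\sqrt\kappa)$. Over $S^2(2,2,2,2)$ the same computation gives
\[
|\tau_{2,\kappa}|=\frac2\kappa\Big|\sum_{j\text{ odd}}\cot^2\frac{\pi j}{2\kappa}\;\ee\Big(\frac{Ej^2}{4\kappa}\Big)\Big|\sim\kappa .
\]

\rk{The other rational homology spheres}
Let $N$ be an odd prime not dividing $|H_1|$, and let $\kappa$ be a large prime. By Le's splitting theorem \cite{Le}, $\tau_{N,\kappa}(M)/\tau_{N,\kappa}(S^3)$ is the projective invariant times an abelian invariant, which here is an eighth root of unity. By \cite{Le} again, the projective invariants at large primes are congruent, up to sign and to any given order, to a power series $\tau^{P\frsl_N}(M)$ with rational coefficients. By \cite[Theorem 1.1]{KLO}, this series is $|H_1|^{-N(N-1)/2}$ times the $\frsl_N$--weight of the LMO invariant.

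So for infinitely many $N$ the series of $M$ and $M'$ have equal eighth powers. Having positive constant terms, they are equal. In particular $|H_1(M)|=|H_1(M')|$. The $\frsl_N$--weight of a trivalent graph is a polynomial in $N$, so the series also agree for $N=2$.

For a Seifert manifold over $S^2$ with $E\ne0$, the series for $N=2$ is known \cite[Sect.~5]{BL}, see also \cite{LR}. Up to a non-zero constant it is
\[
\frac{e^{r\hbar/4}}{\sinh(\hbar/2)}\sum_kb_k\hbar^k,\qquad b_k=\frac{F^{(2k)}(0)}{k!\,(-4E)^k},\qquad F(x)=\frac{\prod_j\sinh(x/\alpha_j)}{(\sinh x)^{n-2}}.
\]
It converges for lens spaces, and so by multiplicativity for $\RP^3\#\RP^3$. In the other cases we take $n=3$ or $4$ and all $\alpha_j\ge2$. The poles of $F$ nearest to $0$ are then $\pm\pi i$, of order $n-2$. Therefore
\[
b_k\sim C\,k^{n-3}\,\frac{(2k)!}{k!}\,(4\pi^2E)^{-k},\qquad C\ne0,
\]
with exponentially small relative error if $n=3$. In particular the series diverges.

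Suppose first that the common series converges. The only lens spaces with $|H_1|=4$ are $L(4,\pm1)$. They have $|\tau_{2,3}|=1$, while $\tau_{2,3}(\RP^3\#\RP^3)=0$. So either both manifolds are $\RP^3\#\RP^3$, or both are lens spaces with the same $p$ and Proposition~\ref{lens} applies.

Suppose now that it diverges, and put $a=(r-r')/4$. The $k$'th coefficient of $e^{a\hbar}\sum b_k\hbar^k$ is
\[
b_k\big(1+a\pi^2E/k+O(k^{-2})\big),
\]
and it is a constant multiple of the coefficient $b_k'$ belonging to $M'$. Hence $E=E'$, and the two manifolds have the same $n$. If $n=4$, the base is $S^2(2,2,2,2)$ and we are done.

If $n=3$, the exponentially small errors force $a=0$. So $r=r'$ and the two functions $F$ are proportional, which means that the $\alpha_j$ agree. For the triples $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, the class of $E$ modulo $1$ determines the pairs $(\alpha_j,\beta_j\bmod\alpha_j)$. It does so too for $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$, except that for $E\in\Z$ the $\beta_j$ may be all $1$ or all $-1$. These two cases have different values of $r$. This completes the proof of Theorem~\ref{main}.\hfill$\square$

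\begin{thebibliography}{MOO}
\small

\bibitem[BL]{BL} D. Bar-Natan, R. Lawrence, \emph{A rational surgery formula for the LMO invariant}, Israel J. Math. 140 (2004), 29--60.

\bibitem[CG]{CG} A. Coste, T. Gannon, \emph{Remarks on Galois symmetry in rational conformal field theories}, Phys. Lett. B 323 (1994), 316--321.

\bibitem[DW]{DW} M. Doig, S. Wehrli, \emph{A combinatorial proof of the homology cobordism classification of lens spaces}, arXiv:1505.06970.

\bibitem[Fu]{Fu} L. Funar, \emph{Torus bundles not distinguished by TQFT invariants}, Geom. Topol. 17 (2013), 2289--2344.

\bibitem[GP]{GP} E. Guadagnini, L. Pilo, \emph{Three-manifold invariants and their relation with the fundamental group}, Comm. Math. Phys. 192 (1998), 47--65.

\bibitem[GLM]{GLM} R. Guralnick, M. Larsen, C. Manack, \emph{Low degree representations of simple Lie groups}, Proc. Amer. Math. Soc. 140 (2012), 1823--1834.

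\bibitem[Ha]{Ha} S. K. Hansen, \emph{Reshetikhin--Turaev invariants of Seifert $3$--manifolds and a rational surgery formula}, Algebr. Geom. Topol. 1 (2001), 627--686.

\bibitem[HT]{HT} S. K. Hansen, T. Takata, \emph{Reshetikhin--Turaev invariants of Seifert $3$--manifolds for classical simple Lie algebras}, J. Knot Theory Ramifications 13 (2004), 617--668. Numbering as in the arXiv version of September 2002.

\bibitem[He]{He} J. Hempel, \emph{Some $3$--manifold groups with the same finite quotients}, arXiv:1409.3509.

\bibitem[JN]{JN} M. Jankins, W. D. Neumann, \emph{Lectures on Seifert manifolds}, Brandeis Lecture Notes 2, 1983.

\bibitem[Je]{Je} L. C. Jeffrey, \emph{Chern--Simons--Witten invariants of lens spaces and torus bundles, and the semiclassical approximation}, Comm. Math. Phys. 147 (1992), 563--604.

\bibitem[KB]{KB} J. Kania-Bartoszy\'nska, \emph{Examples of different $3$--manifolds with the same invariants of Witten and Reshetikhin--Turaev}, Topology 32 (1993), 47--54.

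\bibitem[KLO]{KLO} T. Kuriya, T. T. Q. Le, T. Ohtsuki, \emph{The perturbative invariants of rational homology $3$--spheres can be recovered from the LMO invariant}, J. Topol. 5 (2012), 458--484.

\bibitem[LR]{LR} R. Lawrence, L. Rozansky, \emph{Witten--Reshetikhin--Turaev invariants of Seifert manifolds}, Comm. Math. Phys. 205 (1999), 287--314.

\bibitem[Le]{Le} T. T. Q. Le, \emph{Quantum invariants of $3$--manifolds: integrality, splitting, and perturbative expansion}, Topology Appl. 127 (2003), 125--152.

\bibitem[Li]{Li} W. B. R. Lickorish, \emph{Distinct $3$--manifolds with all $SU(2)_q$ invariants the same}, Proc. Amer. Math. Soc. 117 (1993), 285--292.

\bibitem[Liu]{Liu} Y. Liu, \emph{On Hempel pairs and Turaev--Viro invariants}, arXiv:2303.14775.

\bibitem[MOO]{MOO} H. Murakami, T. Ohtsuki, M. Okada, \emph{Invariants of three-manifolds derived from linking matrices of framed links}, Osaka J. Math. 29 (1992), 545--572.

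\bibitem[Oh]{Oh} T. Ohtsuki (ed.), \emph{Problems on invariants of knots and $3$--manifolds}, Geom. Topol. Monogr. 4 (2002), 377--572.

\bibitem[RG]{RG} H. Rademacher, E. Grosswald, \emph{Dedekind sums}, Carus Math. Monographs 16, 1972.

\bibitem[RT]{RT} N. Reshetikhin, V. G. Turaev, \emph{Invariants of $3$--manifolds via link polynomials and quantum groups}, Invent. Math. 103 (1991), 547--597.

\bibitem[Wi]{Wi} E. Witten, \emph{Quantum field theory and the Jones polynomial}, Comm. Math. Phys. 121 (1989), 351--399.

\end{thebibliography}

\end{document}
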